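\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\gff}{\mathsf{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\til}{\widetilde}
\newcommand{\lin}{\overline}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fast}{Fast}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
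\title{Exact Modulus of Continuity and Fast Times\\ for SLE with Minkowski Content Parametrization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\gamma$ be a two-sided whole-plane SLE$_\kappa$, $\kappa\in(0,8)$, or a whole-plane space-filling SLE$_\kappa$, $\kappa>4$, parametrized by Minkowski content. Let $d$ be its dimension and $q=d/(d-1)$. We prove that $\log\PP[|\gamma(1)|\ge x]\sim-(x/c_*)^q$ for a constant $c_*\in(0,\infty)$, and that the largest increment of $\gamma$ over time $h$ in a compact interval is almost surely asymptotic to $c_*h^{1/d}(\log(1/h))^{1/q}$. The same constant gives the laws of the iterated logarithm and the exact variation. We also prove that the $a$-fast times have Hausdorff dimension $1-(a/c_*)^q$, as conjectured by Holden and Yuan.
\end{abstract}

\section{Introduction}
\subsection{Overview}
An SLE$_\kappa$ curve (\cite{Sch}) has Hausdorff dimension $d=\min\{1+\frac\kappa8,2\}$ (\cite{RS,Bf}), so none of its parametrizations is H\"older continuous of order above $1/d$. The best exponent for the capacity parametrization was found in \cite{JL}, and it was shown in \cite{We,FT} that other parametrizations reach every order below $1/d$.

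The natural parametrization (\cite{LS,LZ}) measures time by $d$-dimensional Minkowski content (\cite{LR}). Zhan \cite{Zh} proved that in this parametrization SLE$_\kappa$, $\kappa\le8$, is locally H\"older continuous of every order below $1/d$, and that order $1/d$ fails when $\kappa\le4$ or $\kappa=8$. For space-filling SLE see \cite{GHM}. The H\"older bound was recently extended up to the boundary in \cite{Zuni}, together with a uniform dimension theorem. Other recent work concerns unusually large content and the exact Hausdorff gauge (\cite{Zexp,OAI,Zhaus}). Continuity is governed by the opposite deviation, in which the curve travels far with little content.

The best results on that question are due to Holden and Yuan \cite{HY}. Put $q=d/(d-1)$ and
$$\omega(h)=h^{1/d}(\log(1/h))^{1/q},\qquad \til\omega(h)=h^{1/d}(\log|\log h|)^{1/q}.$$
They proved that $\omega$ is the optimal modulus of continuity up to a constant. More precisely, the upper limit of the normalized increments is a deterministic $c_1\in(0,\infty)$. They also proved laws of the iterated logarithm at $0$ and $\infty$, with constants $c_2,c_3$, and an exact variation result, with a constant $c_0$. Their tail estimate has different constants in its two bounds, and $c_0,\dots,c_3$ are not identified with one another or with the tail. For the dimension of the $a$-fast times they give the bounds $1/d-Ca^q$ and $1-a^q/C$, and they conjecture that it is exactly of the form $1-\text{const}\cdot a^q$ (\cite[Remark 1.5]{HY}).

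We show that the tail has an exact exponential rate and that this rate determines all of these quantities.

\subsection{Main results}
Throughout, $\gamma:\R\to\C$ is one of the following curves from $\infty$ to $\infty$, with $\gamma(0)=0$.
\begin{enumerate}
\item[(A)] A two-sided whole-plane SLE$_\kappa$, $\kappa\in(0,8)$, parametrized by $d$-dimensional Minkowski content, where $d=1+\frac\kappa8$.
\item[(B)] A whole-plane space-filling SLE$_\kappa$, $\kappa>4$, parametrized by area. Here $d=2$.
\end{enumerate}
Case (A) is the setting of \cite{Zh}, and the two cases together are the setting of \cite{HY}. In both, $\gamma$ is self-similar of index $1/d$ with stationary increments, or \emph{sssi} (\cite[Corollary 4.7]{loop}, \cite[Lemma 2.3]{HS}). We use the following bounds only to exclude the rates $0$ and $\infty$ and to control error terms.

\begin{Proposition}\cite[Section 1.2]{HY}\label{HY}
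There is $C<\infty$ such that for all large $x$,
$$e^{-Cx^q}\le\PP[\diam\gamma([0,1])\ge x]\le e^{-x^q/C}.$$
\end{Proposition}

\begin{Theorem}\label{Levy}
There is a constant $c_*\in(0,\infty)$ such that almost surely, for every nondegenerate compact interval $I$,
\begin{equation}\label{levy}
\lim_{h\downarrow0}\ \sup_{t\in I}\frac{|\gamma(t+h)-\gamma(t)|}{\omega(h)}=c_*.
\end{equation}
Moreover,
\begin{equation}\label{tail}
\lim_{x\to\infty}\frac{\log\PP[|\gamma(1)|\ge x]}{x^q}=\lim_{x\to\infty}\frac{\log\PP[\diam\gamma([0,1])\ge x]}{x^q}=-c_*^{-q}.
\end{equation}
\end{Theorem}

The next theorem is the conjecture of Holden and Yuan. Its Brownian counterpart is due to Orey and Taylor \cite{OT}. Let
$$\Fast(a)=\Big\{t\in\R:\limsup_{h\downarrow0}\frac{|\gamma(t+h)-\gamma(t)|}{\omega(h)}\ge a\Big\}.$$

\begin{Theorem}\label{Fast}
Almost surely, for every $a\in[0,c_*]$ and every nondegenerate interval $I$, the set $\Fast(a)\cap I$ is nonempty and
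\begin{equation}\label{fast}
\dim_H(\Fast(a)\cap I)=1-(a/c_*)^q,
\end{equation}
while $\Fast(a)=\emptyset$ for $a>c_*$.
\end{Theorem}

Let $\psi(x)=x^d(\log^*\log^*(1/x))^{1-d}$, where $\log^*=\max\{\log,1\}$.

\begin{Theorem}\label{LIL}
Almost surely,
$$\limsup_{t\downarrow0}\frac{|\gamma(t)|}{\til\omega(t)}=\limsup_{t\to\infty}\frac{|\gamma(t)|}{\til\omega(t)}=c_*.$$
For each compact interval $I$, almost surely
$$\lim_{\delta\downarrow0}\ \sup\sum_i\psi(|\gamma(t_{i+1})-\gamma(t_i)|)=c_*^d\,|I|,$$
where the supremum is over partitions of $I$ with mesh less than $\delta$.
\end{Theorem}

In the notation of \cite{HY}, this says that $c_1=c_2=c_3=c_*$ and $c_0=c_*^d$.

\begin{Corollary}
Let $\kappa\in(0,8)$ and consider chordal SLE$_\kappa$ in a simply connected domain $D\subsetneq\C$. Almost surely, every compact subarc contained in $D$, when parametrized by Minkowski content, satisfies (\ref{levy}) and (\ref{fast}) on all intervals interior to its parameter interval, with the constant $c_*$ of case (A).
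\end{Corollary}
\begin{proof}
Given $\gamma|_{(-\infty,0]}$, the rest of $\gamma$ is a chordal SLE$_\kappa$. Map it to $D$ by a conformal map $f$. Along a compact interior subarc, the new time is a $C^1$ function of the old one with derivative $|f'(\gamma(t))|^d$, and small displacements are multiplied by $|f'(\gamma(t))|+o(1)$, uniformly. The two factors cancel because $\omega(bh)\sim b^{1/d}\omega(h)$. So the fast times correspond under the time change, and (\ref{modulus}) below is preserved on all subintervals. As shown there, this gives (\ref{levy}).
\end{proof}

\begin{Remark}
In case (A), the uniform dimension theorem \cite[Theorem 1.1]{Zuni} turns (\ref{fast}) into $\dim_H\gamma(\Fast(a))=d(1-(a/c_*)^q)$. We obtain $c_*$ from a subadditive limit and do not have a closed formula for it. We make no claim about subarcs that touch the boundary of a domain.
\end{Remark}

\subsection{Some proofs}\label{some}
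Write $\Omega_I(h)=\sup\{|\gamma(t)-\gamma(s)|:s,t\in I,\ |t-s|\le h\}$. The three theorems follow from the sssi property and the next lemma. Its point is that the two bounds contain the same constant.

\begin{Lemma}\label{key}
There is $\Lambda\in(0,\infty)$ such that
\begin{gather}
\PP[\diam\gamma([0,1])\ge x]\le e^{-(\Lambda-o(1))x^q},\qquad x\to\infty,\label{U}\\
\liminf_{h\downarrow0}\Omega_{[0,1]}(h)/\omega(h)\ge\Lambda^{-1/q}\qquad\text{a.s.}\label{L}
\end{gather}
\end{Lemma}

Assume the lemma for now and set $c_*=\Lambda^{-1/q}$. Given $\eps\in(0,1/3)$, let $h_n=(1+\eps)^{-n}$, and let $\J_n$ consist of the intervals $[j\eps h_n,\,j\eps h_n+h_{n-1}]$, $j\in\Z$. Any interval of length $\ell\in(h_{n+1},h_n]$ lies in some $J\in\J_n$, and $|J|<(1+\eps)^2\ell<2\ell$. A bounded set meets $O(1/h_n)$ members of $\J_n$. By (\ref{U}), for $b>0$, $\Lambda'<\Lambda$ and every short enough interval $J$,
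\begin{equation}\label{one}
\PP[\diam\gamma(J)\ge b\,\omega(|J|)]\le|J|^{\Lambda'b^q}.
\end{equation}

\begin{proof}[Proof of (\ref{levy})]
For $b>c_*$ choose $\Lambda'<\Lambda$ with $\Lambda'b^q>1$. By (\ref{one}) and the Borel--Cantelli lemma, only finitely many $J\in\bigcup_{n\ge1}\J_n$ meeting $I$ satisfy $\diam\gamma(J)\ge b\,\omega(|J|)$. Let $\eps\downarrow0$ and $b\downarrow c_*$. Together with (\ref{L}) and the sssi property, this gives
\begin{equation}\label{modulus}
\Omega_I(h)/\omega(h)\to c_*
\end{equation}
a.s.\ for all rational intervals, and hence for all nondegenerate compact intervals. Let $s<t$ attain $\Omega_I(h)$. Then $(t-s)/h\to1$, since (\ref{modulus}) gives $\Omega_I((1-\eta)h)<\Omega_I(h)$ for fixed $\eta>0$ and small $h$. So $|\gamma(s+h)-\gamma(t)|=o(\omega(h))$, and (\ref{levy}) follows.
\end{proof}

The remaining lower bounds come from one consequence of (\ref{levy}). Fix $a<c_*$ and an integer $K$ with $c_*(1-2K^{-1/d})>a$. Divide an interval into $M$ equal closed parts. Call a part $I'$ a \emph{witness} if
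\begin{equation}\label{witness}
|\gamma(u+h)-\gamma(u)|\ge a\,h^{1/d}(\log M)^{1/q}\quad\text{for all }u\in I',\qquad\text{where }h=K|I'|.
\end{equation}
The probability $\pi_M$ that there is no witness does not depend on the interval, and
\begin{equation}\label{pi}
\pi_M\to0\quad\text{as }M\to\infty.
\end{equation}
Indeed, take the interval $[0,1]$, so that $h=K/M$. By (\ref{levy}), some $s\in[0,1]$ has $|\gamma(s+h)-\gamma(s)|\ge(c_*-o(1))\omega(h)$. Moving $s$ within its part changes the increment by at most $2\Omega_{[0,2]}(1/M)=(2c_*K^{-1/d}+o(1))\omega(h)$. So that part is a witness for large $M$.

\begin{proof}[Proof of (\ref{tail})]
A union bound over the left endpoints of the parts gives
$$1-\pi_M\le M\,\PP[|\gamma(1)|\ge a(\log M)^{1/q}].$$
Take $M=\lceil e^{(x/a)^q}\rceil$ and let $a\uparrow c_*$. The resulting lower bound matches (\ref{U}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Fast}]
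Let $0<b<a\le c_*$. If $\eps$ is small, each point of $\Fast(a)$ lies in infinitely many $J\in\bigcup_{n\ge1}\J_n$ with $\diam\gamma(J)\ge b\,\omega(|J|)$. By (\ref{one}), the sum of $|J|^s$ over such $J$ meeting a bounded set has finite mean when $s>1-\Lambda b^q$. Hence $\dim_H\Fast(a)\le1-(a/c_*)^q$.

For the lower bound fix $a<c_*$ and $0<\theta'<\theta<1$. Divide each dyadic interval of length $2^{-n}$ in $[-n,n]$ into $M_n=\lfloor2^{n(1/\theta-1)}\rfloor$ parts, and select one witness if there is any. In (\ref{witness}) we now have $\log M_n\sim(1-\theta)\log(1/h)$. So every point lying in infinitely many selected intervals belongs to $\Fast(a(1-\theta)^{1/q})$.

We use the mass transference principle \cite[Theorem 2]{BV}: if $r_i\to0$ and Lebesgue-a.e.\ point of $\R$ lies in infinitely many of the intervals $(x_i-r_i^{\theta'},x_i+r_i^{\theta'})$, then the points lying in infinitely many $(x_i-r_i,x_i+r_i)$ have dimension at least $\theta'$ in every interval. For large $n$, a selected interval enlarged in this way covers its dyadic parent. By (\ref{pi}) and Fubini's theorem, a.s.\ a.e.\ point lies in infinitely many parents that have a witness. Thus $\dim_H(\Fast(a(1-\theta)^{1/q})\cap I)\ge\theta'$ for all $I$. Let $\theta'\uparrow\theta$ and $a\uparrow c_*$. Since $\Fast(\cdot)$ is decreasing, countably many choices of the parameters give (\ref{fast}) for all levels at once.

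Finally, (\ref{levy}) shows that $\Fast(a)=\emptyset$ for $a>c_*$. It also shows that the open sets
$$\{t:|\gamma(t+h)-\gamma(t)|>(c_*-1/n)\omega(h)\text{ for some }h<1/n\}$$
are dense. By Baire's theorem $\Fast(c_*)$ is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LIL}]
Both upper limits are at most $c_*$, by (\ref{U}) and the Borel--Cantelli lemma applied to the intervals $[0,h_n]$, $n\in\Z$.

For the lower bounds, let $U_0=[0,1]$. The set $U_k$ will be a union of $M$-adic intervals of length $M^{-k}$. To get $U_{k+1}$, divide each of them into $M$ parts and discard one witness if there is any. Then $\EE|U_{k+1}|\le(1-\frac1M)\EE|U_k|+\pi_M/M$. So for $k=\lceil M\log M\rceil$ we have $\EE|U_k|\le1/M+\pi_M$. By Fubini's theorem and stationarity, with probability at least $1-1/M-\pi_M$,
$$|\gamma(t)|\ge a\,t^{1/d}(\log M)^{1/q}\quad\text{for some }t\in\{KM^{-1},\dots,KM^{-k}\}.$$
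By scaling, the same is true of $\{KM,\dots,KM^k\}$. For all these $t$ we have $|\log t|\ge\log(M/K)$ and $\log|\log t|\le(1+o(1))\log M$. Letting $M\to\infty$ shows that both upper limits are a.s.\ at least $a$.

For the variation we follow Taylor's method for Brownian motion (\cite{Ta}). Note that $\psi$ is increasing, $\psi(x)\le x^d$, and $\psi(b\,\til\omega(h))\sim b^dh$ as $h\downarrow0$. The law of the iterated logarithm holds at a.e.\ time, so Vitali's covering theorem gives the lower bound $c_*^d|I|$. For the upper bound fix $b>c_*$ and a large $n_0$. Call $J\in\bigcup_{n\ge n_0}\J_n$ bad if it meets $I$ and $\diam\gamma(J)\ge b\,\til\omega(|J|)$. By (\ref{U}), for some $s>1$,
$$\EE\sum_{J\text{ bad}}(\diam\gamma(J))^d\le C\sum_n n^{-s}<\infty.$$
Assign to each interval of a fine partition a containing $J$ as above. No $J$ is used twice, since $|J|<2\ell$. The bad $J$ contribute at most a tail of an a.s.\ convergent series. The others contribute at most $(b^d+o(1))(1+\eps)^2|I|$. Let $\eps\downarrow0$ and $b\downarrow c_*$.
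\end{proof}

It remains to prove Lemma \ref{key}. In case (A) we define the rate through the cheapest way to cross a disc, optimized over all possible pasts. Iterating conditional crossing bounds, as in \cite{Zh,GHM,HY}, then gives the upper bound. The main new step is that any past, including a nearly optimal one, can be imitated at a small scale at a bounded cost. This makes the optimized rate the true one. Section \ref{prelim} collects background, and Section \ref{sharp} proves Lemma \ref{key} in case (A) from two crossing estimates, which are proved in Section \ref{crossing}. Section \ref{filling} treats case (B).

\section{Preliminary}\label{prelim}
We write $B(z,r)$ for an open disc, $\lin B(z,r)$ for its closure, and $\D=B(0,1)$. Until Section \ref{filling}, $\kappa\in(0,8)$ and $\alpha=\frac8\kappa-1>0$.

\subsection{Chordal SLE seen from an interior point}\label{chordal}
A \emph{configuration} $(D;a,b)$ is a domain in the Riemann sphere that is conformally a disc, with two distinct prime ends. Let $\beta$ be chordal SLE$_\kappa$ in $(D;a,b)$, and let $D_t$ be the remaining domain at time $t$. After a stopping time $T$ the curve is a chordal SLE$_\kappa$ in $(D_T;\beta(T),b)$.

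Fix a \emph{center} $z_0\in D$, and let $\zeta$ be the time at which $z_0$ is cut off from $b$ or the curve ends. For $t<\zeta$, let $f_t:\D\to D_t$ be conformal with $f_t(0)=z_0$ and $f_t(1)=b$. Define $X_t\in(0,2\pi)$ by $f_t(e^{iX_t})=\beta(t)$, and put $S_t=\sin(X_t/2)$. \emph{Radial time} is defined by $|f_t'(0)|=e^{-t}|f_0'(0)|$, using the coordinate $1/z$ if $z_0=\infty$. In radial time (\cite{SW}),
\begin{equation}\label{SDE}
dX_t=\sqrt\kappa\,dB_t+\tfrac{\kappa-4}2\cot(X_t/2)\,dt,\qquad V_t:=-\int_0^t\cot(X_s/2)\,ds,\qquad W_t:=V_t+X_t,
\end{equation}
and $\zeta$ is the exit time of $X$ from $(0,2\pi)$. Moreover $f_t(w)=f_0(g_t^{-1}(e^{iV_t}w))$, where $g_t$ are the radial Loewner maps of $\D$ driven by $e^{iW_t}$.

Radial SLE$_\kappa(2)$ from $a$ to $z_0$ with force point $b$ is obtained from $\beta$ by Girsanov's theorem (cf.\ \cite{LW}). Up to a bounded radial stopping time $T$, its density with respect to $\beta$ is
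\begin{equation}\label{RN}
{\bf1}_{\{T<\zeta\}}\,e^{(2-d)T}(S_T/S_0)^\alpha.
\end{equation}

\begin{Lemma}\label{angle}
\begin{enumerate}
\item[(i)] If $B(0,\rho)\subset D$, the center is $0$, and $N\ge2$, then $\beta$ hits $\lin B(0,(1-\frac1N)\rho)$ with probability at most $C_NS_0^\alpha$.
\item[(ii)] In $(\HH;0,\infty)$ with center $i$, let $T$ be the hitting time of $\{|z|=R\}$, where $R\ge2$. Almost surely, if $T<\zeta$ then $S_T\le C/R$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Map to $(\HH;0,\infty)$ so that $0$ goes to a point $w$ with $|w|=1$. Then $\operatorname{Im}w=S_0$. The smaller disc is within bounded hyperbolic distance of $0$, so its image is within distance $C_NS_0$ of $\{-1,1\}$. The curve comes within distance $u$ of $\pm1$ with probability $O(u^\alpha)$ (\cite{AK}).

(ii) The ray $\{u\beta(T):u>1\}$ is a crosscut of $D_T$ separating the two boundary arcs between the tip and $\infty$. Brownian motion from $i$ can exit through the arc beyond this ray only if it reaches $\{|z|=R\}$ before $\R$. So the harmonic measure $p$ of that arc is at most $C/R$, and $S_T=\sin(\pi p)$.
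\end{proof}

\subsection{Minkowski content and the two arms}\label{arms}
The \emph{length} of a compact subarc of $\beta$ in $D\cap\C$ is its $d$-dimensional Minkowski content. Length defines a measure on the time axis, and a conformal map $f$ multiplies this measure by $|f'(\beta(t))|^d$ (\cite{LR}, \cite[Section 2.2]{Zh}).

We need the following facts about case (A), all from \cite{Zh}.
\begin{itemize}
\item Given $\gamma|_{(-\infty,0]}$, the rest of $\gamma$ is a chordal SLE$_\kappa$ from $0$ to $\infty$ in a complementary domain. By stationarity the analogous statement holds at each fixed time.
\item By reversibility (\cite[Theorem 1.20]{MS4}), $t\mapsto\gamma(-t)$, $t\ge0$, is a whole-plane SLE$_\kappa(2)$ from $0$ to $\infty$. After a positive stopping time it is a radial SLE$_\kappa(2)$ towards $\infty$ with force point $0$.
\item For this curve, the angle $X$ seen from $\infty$ at a fixed capacity has density at most $C\sin(x/2)^{8/\kappa}$. This follows from \cite[Proposition 4.2]{Zh} and the Markov property.
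\item $\EE[|\gamma(1)|^{-1}]<\infty$ (\cite[Lemma 1.7]{Zh}).
\end{itemize}

\subsection{Laplace transforms}
Here $d>1$ is arbitrary. For $m\in[0,\infty)$ put
$$\Lambda(m)=(d-1)(m/d)^q.$$
The first two lemmas are the two halves of an exponential Tauberian theorem of de Bruijn's type, in the form we need. The third is a variant of the de Bruijn--Erd\H os lemma on nearly subadditive sequences.

\begin{Lemma}\label{Cheb}
Let $\gamma$ be a continuous sssi process of index $1/d$, and let $\tau_R=\inf\{t\ge0:|\gamma(t)|=R\}$. If $\EE[e^{-\tau_R}]\le e^{-mR+o(R)}$, then (\ref{U}) holds with $\Lambda=\Lambda(m)$.
\end{Lemma}
\begin{proof}
We may assume $m>0$. By scaling, $\PP[\tau_x\le1]\le e^{\lambda^d}\EE[e^{-\tau_{\lambda x}}]$. Taking $\lambda=(mx/d)^{1/(d-1)}$ gives $\PP[\tau_x\le1]\le e^{-(\Lambda(m)-o(1))x^q}$. Round the starting time of an increment down to a multiple of $1/N$. This gives
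$$\PP[\diam\gamma([0,1])\ge x]\le N\,\PP[\tau_{(1-\eps)x}\le1]+N\,\PP[\tau_{\eps N^{1/d}x}\le1].$$
Take $N\ge\eps^{-d}$, and then let $\eps\downarrow0$.
\end{proof}

\begin{Lemma}\label{tilt}
Given $m\in[0,\infty)$ and $\eps>0$, there is $u>0$ with the following property. Suppose that random variables $L_R\in[0,\infty]$ and events $G_R$ satisfy, as $R\to\infty$,
$$\EE[e^{-sL_R}]\le e^{-ms^{1/d}R+o(R)}\ \text{ for each }s>0,\qquad\EE[e^{-L_R};G_R]\ge e^{-mR-o(R)}.$$
Then for all large $x$, with $R=u^{1/(d-1)}x^q$,
$$\PP[G_R,\ L_R\le(R/x)^d]\ge e^{-(\Lambda(m)+\eps)x^q}.$$
\end{Lemma}
\begin{proof}
Let $u_\pm=m/d\pm\eta$ with $\eta>0$. For $t\in(0,1)$,
$$\EE[e^{-L_R};L_R<u_-R]\le e^{tu_-R}\EE[e^{-(1+t)L_R}],\qquad\EE[e^{-L_R};L_R>u_+R]\le e^{-tu_+R}\EE[e^{-(1-t)L_R}].$$
Both bounds are at most $\exp(-(m+t\eta-O(t^2))R+o(R))$. For small fixed $t$ this is negligible compared with $\EE[e^{-L_R};G_R]$. Hence $\PP[G_R,L_R\le u_+R]\ge e^{-(m-u_-)R-o(R)}$. As $\eta\downarrow0$ we have $(m-u_-)u_+^{1/(d-1)}\to\Lambda(m)$. Take $u=u_+$ with $\eta$ small, and note that $uR=(R/x)^d$.
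\end{proof}

\begin{Lemma}\label{iterate}
Let $m(r)\in[0,\infty]$. Suppose that for some $C,\nu>0$,
$$m(R)\ge(1-Cr^{-\nu})m(r)-Cr^{-\nu}\quad\text{whenever $r$ is large and }r^2\le R\le r^4.$$
Then $m(r)$ has a limit in $[0,\infty]$ as $r\to\infty$.
\end{Lemma}
\begin{proof}
Any $R\ge r^2$ is reached through $r,r^2,r^4,\dots$ and one last admissible step. The errors add up to $O(r^{-\nu})$. So $\liminf_Rm(R)\ge(1-O(r^{-\nu}))m(r)-O(r^{-\nu})$. Now take the upper limit in $r$.
\end{proof}

\section{Sharp Bounds}\label{sharp}
In this section we prove Lemma \ref{key} in case (A). Suppose that $B(0,r)\subset D$ and $0<s\le r$. Let $L_{r,s}$ be the length of the part of $\beta$ in $B(0,r)$ up to its first visit to $\lin B(0,s)$, with $L_{r,s}=\infty$ if there is no such visit. For $r>1$ define
$$Z(r)=\sup\big\{\EE[e^{-L_{r,1}}]:\ (D;a,b)\text{ is a configuration with }B(0,r)\subset D\subset\C\big\}.$$

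\begin{Lemma}\label{rate}
The limit $m=\lim_{r\to\infty}-r^{-1}\log Z(r)$ exists in $[0,\infty]$. If $m<\infty$, then
$$\EE[e^{-L_{R,R'}}]\le e^{-m(R-R')+o(R)},$$
uniformly over $R'\in[1,R]$ and over configurations with $B(0,R)\subset D\subset\C$.
\end{Lemma}

The proof is given in Section \ref{crossing}. We will show that Lemma \ref{key} holds with $\Lambda=\Lambda(m)$.

\subsection{Upper bound}\label{upper}
\begin{proof}[Proof of (\ref{U}) in case (A)]
Let $\tau_R$ be the time at which $t\mapsto\gamma(-t)$ first reaches $\{|z|=R\}$. Stop this curve when its hull has logarithmic capacity $1$. The hull then lies in $\lin B(0,4)$, and the angle seen from $\infty$ satisfies $\EE[S^{-\alpha}]<\infty$ by Section \ref{arms}. Reaching $\{|z|=R\}$ takes further radial time at most $\log R$. So (\ref{RN}) gives
\begin{equation}\label{tochordal}
\EE[e^{-\tau_R}]\le CR\,\sup\EE[e^{-L}].
\end{equation}
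Here the supremum is over chordal SLE$_\kappa$ curves $\beta$ in domains $D$ with $0\notin D\supset\{|z|>4\}\cup\{\infty\}$. The variable $L$ is the length in $\{|z|>4\}$ before $\{|z|=R\}$ is reached, and is infinite if that circle is not reached.

Let $r=R^{1/2}$, $\delta=R^{-1/4}$ and $n=\lfloor(R-R^{3/4})/r\rfloor$. For $0\le k\le n$, let $T_k$ be the hitting time of the circle of radius $R_k=R^{3/4}+kr$. Fix $k<n$, and cover the circle of radius $R_{k+1}$ by at most $4R$ closed unit discs with centers $z_j$ on that circle. Let $L^{(k)}$ be the length in $\{|z|>4\}$ during $[T_k,T_{k+1}]$. Let $L^{(k,j)}$ be the length in $B(z_j,r)$ from $T_k$ until $\lin B(z_j,1)$ is hit. Each is infinite if its terminal time is. The point $\beta(T_{k+1})$ lies in one of the unit discs, so
\begin{equation}\label{step}
e^{-L^{(k)}}\le\sum_je^{-L^{(k,j)}}.
\end{equation}

At time $T_k$ the disc $B(z_j,r)$ has not been visited. Either it is cut off from the target, and $L^{(k,j)}=\infty$, or it lies in $D_{T_k}$. In the second case apply
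$$J(z)=(1-\delta)^2z_j(z-z_j)/z.$$
This map sends $D_{T_k}$ into $\C$, since $0\notin D_{T_k}$. On $B(z_j,r)$ it satisfies $|J'|\le1$, so it does not increase lengths there and maps $\lin B(z_j,1)$ into $\lin B(0,1)$. Also $J(B(z_j,r))\supset B(0,(1-3\delta)r)$. Hence the conditional expectation of $e^{-L^{(k,j)}}$ given the curve up to $T_k$ is at most $Z((1-3\delta)r)$. By successive conditioning,
$$\EE[e^{-L}]\le\big(4R\,Z((1-3\delta)r)\big)^n.$$
With (\ref{tochordal}) this gives $\EE[e^{-\tau_R}]\le e^{-m'R+o(R)}$ for every finite $m'\le m$. By Lemma \ref{Cheb}, applied to $t\mapsto\gamma(-t)$, and stationarity, (\ref{U}) holds with $\Lambda(m')$. The lower bound of Proposition \ref{HY} now forces $m<\infty$, and we take $m'=m$.
\end{proof}

\subsection{Lower bound}
From now on $\Lambda=\Lambda(m)$. We do not yet know that it is positive. The next lemma, also proved in Section \ref{crossing}, says that the optimized rate is attained in one fixed configuration and inside a small disc.

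\begin{Lemma}\label{local}
Let $\beta$ be chordal SLE$_\kappa$ in $(\D;-1,1)$ with center $0$, and let $\eps\in(0,1/2)$. For every large $x$ there is a number $v\ge e^{-\eps x^q}$ such that, with probability at least $e^{-(\Lambda+\eps)x^q}$, there are times $s<t<\zeta$ for which
\begin{enumerate}
\item[(a)] $\beta([s,t])$ lies in $B(0,\eps)$, has length at most $v^d$, and $|\beta(t)-\beta(s)|\ge xv$;
\item[(b)] $S\ge e^{-\eps x^q}$ throughout $[0,t]$.
\end{enumerate}
\end{Lemma}

Condition (b) limits how far the curve can wander before it makes the crossing. This lets us repeat the attempt many times.

\begin{proof}[Proof of (\ref{L}) in case (A)]
Fix $\Lambda'>\Lambda$ and a small $\eps>0$ with $\Lambda+21\eps<\Lambda'$. Let $h$ tend to $0$ along the sequence $e^{-\eps n}$. Define $x$ by $\Lambda'x^q=\log(1/h)$, take $v$ from Lemma \ref{local}, and set
$$p=e^{-(\Lambda+\eps)x^q},\qquad R=e^{2\eps x^q},\qquad\varrho=h^{1/d}R^4,\qquad H=hR^{5d}.$$
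Then $p$, $1/R$, $\varrho$, $H$ and $H/p$ are all positive powers of $h$.

\smallskip\noindent\emph{Step 1: one trial.}
Let $C_0$ be such that $|G'(w)/G'(0)-1|\le C_0\eps$ for $|w|\le\eps$ and all univalent $G$ on $\D$. Put
$$\rho=\frac{h^{1/d}}{2(1+C_0\eps)v}\le h^{1/d}R.$$
Let $\F_t=\sigma(\gamma(s):s\le t)$. Consider the conformal maps $\Psi$ from $(\HH;0,\infty)$ onto the configuration in which $\gamma$ continues after time $t$. They differ by dilations of $\HH$. Call $t$ \emph{good} if both of the following hold:
\begin{enumerate}
\item[(1)] one of these maps satisfies $|\Psi'(i)|=\rho$ and $\Psi(\HH\cap B(0,R))\subset B(\gamma(t),\varrho)$;
\item[(2)] $|\gamma(t)-\gamma(t-H)|>2\varrho$.
\end{enumerate}
For $t\ge0$ this is an $\F_t$-measurable event. At a good time let $\Psi_t$ be the map in (1) with the smallest dilation parameter.

Let $\phi(w)=i(1+w)/(1-w)$, so that $|\phi'(0)|=2$. Given $\F_t$, the preimage of the future of $\gamma$ under $\Psi_t\circ\phi$ is an SLE$_\kappa$ in $(\D;-1,1)$. Say that the \emph{trial at $t$ succeeds} if this preimage satisfies the event of Lemma \ref{local}. The conditional probability of success is at least $p$. By (a) and the choice of $\rho$, success produces a subarc of $\gamma$ of duration at most $h$ whose endpoints are at distance at least
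\begin{equation}\label{gain}
\frac{1-C_0\eps}{1+C_0\eps}\,x\,h^{1/d}=\frac{1-C_0\eps}{1+C_0\eps}\,(\Lambda')^{-1/q}\,\omega(h).
\end{equation}

By (b) and Lemma \ref{angle}(ii), for small $h$ this subarc is complete before the preimage in $\HH$ reaches $\{|z|=R\}$. By (1), the trial is therefore decided by the time $\gamma$ leaves $\lin B(\gamma(t),\varrho)$. If $t'\ge t+H$ is also good, then by (2) this exit occurs by time $t'$. So a trial at a good time is decided by any good time that is at least $H$ later.

\smallskip\noindent\emph{Step 2: most times are good.}
We claim that a.s.\ the time $0$ is good for all small $h$ in our sequence. Condition (2) fails with probability $\PP[|\gamma(1)|\le2/R]\le C/R$, which is summable.

For (1), fix one of the maps $\Psi$ at time $0$. It extends continuously to $0$ and $\infty$, because the past of $\gamma$ is a continuous curve on the sphere. For $r>0$ define
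$$Y(r)=\sup\{y:\Psi(\HH\cap B(0,y))\subset B(0,r)\}\in(0,\infty),\qquad\Delta(r)=Y(r)\,|\Psi'(iY(r))|.$$
The quantity $\Delta(r)$ does not depend on the choice of $\Psi$. By scale invariance, $(e^k\Delta(e^{-k}))_{k\in\Z}$ is a stationary sequence of positive random variables. By Birkhoff's theorem there is a.s.\ a random $\xi>0$ such that the set of $k\ge1$ with $\Delta(e^{-k})\ge\xi e^{-k}$ has a positive asymptotic density. The gaps of this set near $k$ are then $o(k)$. So for all small $h$ there is $r\in[\varrho R^{-1/2},\varrho]$ with
$$\Delta(r)\ge\xi r\ge h^{1/d}R^3\ge R^2\rho.$$
By Koebe's distortion theorem, $y|\Psi'(iy)|\ge R^{-2}\Delta(r)\ge\rho$ at $y=Y(r)/R$. On the other hand $y|\Psi'(iy)|\le2|\Psi(iy)|\to0$ as $y\downarrow0$. Hence $y|\Psi'(iy)|=\rho$ for some $y\le Y(r)/R$, and the map $z\mapsto\Psi(yz)$ satisfies (1). This proves the claim.

Let $G_h$ be the set of good times in $[0,1]$. By stationarity, Fubini's theorem and dominated convergence, $|G_h|\to1$ a.s.

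\smallskip\noindent\emph{Step 3: many trials.}
Let $A_h$ be the event that $\Omega_{[0,1]}(h)$ is smaller than (\ref{gain}). For $u\in[0,H)$, let $N(u)$ be the number of points of $u+H\Z$ in $G_h$. These points are successive stopping times, and by Step 1 each trial is decided before the next one begins. On $A_h$ all of these trials fail, except possibly the last. Hence
$$\PP[A_h,\ N(u)\ge1/(2H)]\le(1-p)^{1/(2H)-1}.$$
We have $\int_0^HN(u)\,du=|G_h|$ and $N(u)\le1/H+1$. So if $|G_h|\ge3/4$, then $N(u)\ge1/(2H)$ for at least one eighth of the offsets $u$. Averaging over $u$ gives
$$\PP[A_h,\ |G_h|\ge3/4]\le8(1-p)^{1/(2H)-1}.$$
This is summable, since $p/H$ is a negative power of $h$. With Step 2, it follows that a.s.\ $A_h$ fails for all small $h$ in the sequence.

Interpolate by monotonicity of $\Omega_{[0,1]}$, and let $\eps\downarrow0$. We obtain $\liminf_h\Omega_{[0,1]}(h)/\omega(h)\ge(\Lambda')^{-1/q}$ for every $\Lambda'>\Lambda$. This lower limit is finite, by the upper bound in Proposition \ref{HY} and the Borel--Cantelli argument in the proof of (\ref{levy}). Thus $\Lambda>0$ and (\ref{L}) holds.
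\end{proof}

\section{Crossing Estimates}\label{crossing}
This section proves Lemmas \ref{rate} and \ref{local}. The center is always $0$.

\begin{proof}[Proof of Lemma \ref{rate}]
Let $B(0,R)\subset D\subset\C$, $1\le R'\le R$ and $r\ge2$. Put $n=\lfloor(R-R')/r\rfloor$ and $T_0=0$. For $1\le k\le n$, let $T_k$ be the hitting time of $\lin B(0,R-kr)$. Cover the circle of radius $R-(k+1)r$ by at most $4R$ closed unit discs centered on it. The concentric discs of radius $r$ lie in $B(0,R-kr)$, so they are unvisited at time $T_k$. The argument of (\ref{step}), now with translations in place of $J$, gives
\begin{equation}\label{chain}
\EE[e^{-L_{R,R'}}]\le(4R\,Z(r))^n.
\end{equation}
Take $R'=1$ and write $m(r)=-r^{-1}\log Z(r)\ge0$. For large $r$ and $r^2\le R\le r^4$ we have $1-2/r\le nr/R\le1$. Hence
$$m(R)\ge(1-2/r)m(r)-r^{-1}\log(4r^4).$$
Lemma \ref{iterate} gives the limit. The uniform bound is (\ref{chain}) with $r=R^{1/2}$.
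\end{proof}

We prove Lemma \ref{local} in two stages. We first find a configuration in which the crossing has the right probability. We then show that SLE can imitate it.

\begin{Lemma}\label{extremal}
Let $\eps>0$. There are arbitrarily small $\delta>0$ with the following property. For every large $x$ there is a configuration with $0\in D\subset\C$ and $\dist(0,\pa D)=1$ in which, with probability at least $e^{-(\Lambda+\eps)x^q}$, there are times $s<t<\zeta$ such that
\begin{enumerate}
\item[(a)] $\beta([s,t])$ lies in $\lin B(0,1-\delta)$, has length at most $x^{-d}$, and $|\beta(t)-\beta(s)|\ge1-2\delta$;
\item[(b)] $S\ge e^{-\eps x^q}$ throughout $[0,t]$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Take $u$ from Lemma \ref{tilt}. Let $R=u^{1/(d-1)}x^q$, and define $\eps'$ by $\eps'R=\eps x^q$. By the Markov property at the hitting time of $\lin B(0,R)$, the supremum defining $Z(R)$ may be restricted to $\dist(0,\pa D)=R$. Choose such a configuration so that $L_R:=L_{R,1}$ satisfies
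$$\EE[e^{-L_R}]\ge Z(R)/2=e^{-mR+o(R)}.$$
By Lemma \ref{rate} and a dilation by $s^{1/d}$, we also have $\EE[e^{-sL_R}]\le e^{-ms^{1/d}R+o(R)}$ for each $s>0$.

Fix a large integer $N$ with $2m/N<\alpha\eps'$, and put $\delta=2/N$. Let $T_0=0$, and for $1\le k<N$ let $T_k$ be the hitting time of $\lin B(0,(1-k/N)R)$. Let $\sigma$ be the first time before $\zeta$ at which $S\le e^{-\eps'R}$, with $\sigma=\infty$ if there is none.

For $0\le k\le N-3$ we estimate $\EE[e^{-L_R};T_k\le\sigma\le T_{k+1}]$ by conditioning at $T_{k+2}$ and then at $\sigma$. Lemma \ref{rate} applies to the parts of the curve before $T_k$ and after $T_{k+2}$. Lemma \ref{angle}(i) bounds the conditional probability at $\sigma$ that $T_{k+2}<\infty$. The result is
$$\EE[e^{-L_R};T_k\le\sigma\le T_{k+1}]\le e^{-mkR/N+o(R)}\cdot C_Ne^{-\alpha\eps'R}\cdot e^{-m(1-(k+2)/N)R+o(R)}.$$
By the choice of $N$, this is exponentially smaller than $e^{-mR}$. So $G_R=\{\sigma>T_{N-2}\}$ satisfies the hypothesis of Lemma \ref{tilt}, and
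$$\PP[G_R,\ L_R\le(R/x)^d]\ge e^{-(\Lambda+\eps)x^q}.$$
On this event let $t=T_{N-2}$, the hitting time of $\lin B(0,\delta R)$. Let $s$ be the last visit to $\{|z|=(1-\delta)R\}$ before $t$. Rescaling by $1/R$ gives (a) and (b).
\end{proof}

Let $\mathcal S$ be the compact space of univalent functions $F$ on $\D$ with $F(0)=0$ and $F'(0)=1$. For chordal SLE$_\kappa$ in $(\D;-1,1)$, in radial time, put
$$F_t(w)=f_t(w)/f_t'(0)=e^{t-iV_t}g_t^{-1}(e^{iV_t}w),\qquad\text{so that }F_t\in\mathcal S.$$
The pair $(F_t,X_t)$ describes the configuration at time $t$ up to similarity. The next lemma is a support theorem for this pair; for support theorems for the trace, see \cite{TY}. It matches the angle exactly, with a probability that does not degenerate as the angle tends to $0$ or $2\pi$.

\begin{Lemma}\label{steer}
Let $\mathcal O\subset\mathcal S$ be open and nonempty, and let $\delta,T_0>0$. There are $T\ge T_0$ and $p_0,s_0>0$ such that the following holds for every $\theta\in(0,2\pi)$. With probability at least $p_0$, the stopping time $\sigma=\inf\{t\in[T,\zeta):X_t=\theta\}$ satisfies
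$$\sigma\le T+\delta,\qquad F_\sigma\in\mathcal O,\qquad S\ge\min\{s_0,\sin(\theta/2)\}\ \text{ on }[0,\sigma].$$
\end{Lemma}
\begin{proof}
\emph{Step 1: the target.}
By Loewner's theorem (\cite[Chapter 3]{Du}), single-slit maps are dense in $\mathcal S$. Each of them is a limit, as $T\to\infty$, of maps $e^T(g^*_T)^{-1}$, where $g^*$ is a radial Loewner chain with a continuous driving function $e^{iW^*}$ on $[0,T]$. Fix $T\ge T_0$ and $W^*$ with $e^T(g_T^*)^{-1}\in\mathcal O$.

The value $g_t^{-1}(w)$ is found by running the Loewner equation backwards from $w$. The solution stays in $\lin B(0,|w|)$, where the vector field is bounded and is Lipschitz in the position and in $e^{iW}$. By Gronwall's inequality there is $\eta\in(0,\delta)$ such that $F_t\in\mathcal O$ whenever
\begin{equation}\label{close}
T\le t\le T+\eta,\qquad|V_t|<\eta,\qquad\int_0^T|e^{iW_s}-e^{iW^*_s}|\,ds<\eta.
\end{equation}
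We now assume $\theta\le\pi$. For $\theta>\pi$, exchange the roles of $0$ and $2\pi$ in the next two steps.

\smallskip\noindent\emph{Step 2: small angles.}
Let $\nu=\min\{1,\alpha\}/2$, and let $\mathcal L$ be the generator of $X$ in (\ref{SDE}). As $y\downarrow0$,
$$\mathcal L\,y^\nu\sim\tfrac\kappa2\,\nu(\nu-\alpha)\,y^{\nu-2}.$$
So there are $y_1\in(0,\pi)$ and $c>0$ with $\mathcal L\,y^\nu\le-c(1+\cot(y/2))$ on $(0,y_1]$. Start $X$ at $y<y_1$, and let $\zeta'$ be its exit time from $(0,y_1)$. Optional stopping gives
$$\EE\int_0^{\zeta'}(1+\cot(X_s/2))\,ds\le y^\nu/c,\qquad\PP[X_{\zeta'}=y_1]\le(y/y_1)^\nu.$$
Hence there is $y_0\in(0,y_1)$ such that, from any $y<y_0$, with probability at least $1/2$ the process reaches $0$ before $y_1$ and the above integral is less than $\eta/2$.

\smallskip\noindent\emph{Step 3: steering.}
We construct a deterministic continuous path $X$ in $(0,2\pi)$ with $X_0=\pi$, defining $V$ and $W$ from it as in (\ref{SDE}). This amounts to choosing a continuous real function $\cot(X/2)=-V'$. On an arbitrarily short interval we can prescribe both its end values and its integral.

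Take a fine partition $(t_j)$ of $[0,T]$. Just after $t_j$, move $V$ to $W^*_{t_j}-\pi$ and return $X$ to $\pi$. Then hold $X=\pi$, so that $W=W^*_{t_j}$. Just before $T$, move to $V_T=0$ and $X_T=3\pi/2$. After $T$, move $X$ linearly to $y_0/2$ in a very short time $t_*$. For suitable choices, and some $s_0>0$, this path satisfies
\begin{gather*}
\int_0^T|e^{iW_s}-e^{iW_s^*}|\,ds<\eta,\qquad|V_T|<\eta/4,\qquad\int_T^{T+t_*}(1+|\cot(X_s/2)|)\,ds<\eta/4,\\
X_T>\pi,\qquad X_{T+t_*}<y_0,\qquad S>s_0\ \text{ on }[0,T+t_*].
\end{gather*}
These conditions are open in the uniform norm. By Girsanov's theorem the diffusion (\ref{SDE}) satisfies them with positive probability.

Intersect this event with the event of Step 2 for the process after $T+t_*$. The intersection has positive probability and does not depend on $\theta$. On it, $X$ goes from above $\pi$ to $0$ after time $T$, and (\ref{close}) holds for all $t\in[T,\zeta)$. So $X$ hits every $\theta\in(0,\pi]$ at a time $\sigma$ satisfying (\ref{close}). If $\sigma>T+t_*$, then $X\in[\theta,y_1]$ on $[T+t_*,\sigma]$. This gives the bound on $S$.
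\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
Take $\delta$ from Lemma \ref{extremal}, applied with $\eps/2$, and so small that
$$(1-5\delta)^{-q}\le2,\qquad(\Lambda+\eps/2)(1-5\delta)^{-q}<\Lambda+\eps.$$
By compactness, cover $\mathcal S$ by finitely many nonempty open sets such that any $F,\til F$ in the same set satisfy
\begin{equation}\label{net}
|\til F-F|\le\delta/8,\qquad|\til F'|\le(1+\delta)|F'|\qquad\text{on }\lin B(0,1-\delta).
\end{equation}
Apply Lemma \ref{steer} to each of these sets, with $e^{-T_0}\delta^{-2}<\eps$. This gives finitely many times $T$, and we may take $p_0,s_0$ common to all the sets. None of these choices depends on $x$.

Let $x'=x/(1-5\delta)$, and take the configuration of Lemma \ref{extremal} for $x'$. It is the image of $(\D;e^{i\theta},1)$ under a map $AF$, where $F\in\mathcal S$ and $1\le|A|\le4$. By (b) of that lemma at time $0$, we have $\sin(\theta/2)\ge e^{-\eps x^q}$. Choose a set $\mathcal O$ of the cover that contains $F$. Run $\beta$ until the time $\sigma$ of Lemma \ref{steer} for $\mathcal O$ and $\theta$, and suppose that the event of that lemma occurs.

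The rest of $\beta$ is $f_\sigma(\til\beta)$, where $\til\beta$ is an SLE$_\kappa$ in $(\D;e^{i\theta},1)$. With conditional probability at least $e^{-(\Lambda+\eps/2)(x')^q}$, the curve $AF(\til\beta)$ satisfies the event of Lemma \ref{extremal}. By Schwarz's lemma the corresponding subarc of $\til\beta$ lies in $\lin B(0,1-\delta)$.

Now $f_\sigma=f_\sigma'(0)F_\sigma$, with $e^{-T-\delta}\le|f'_\sigma(0)|\le e^{-T}$. So the image of this subarc under $f_\sigma$ lies in $\lin B(0,e^{-T}\delta^{-2})\subset B(0,\eps)$. By (\ref{net}) its length is at most $v^d$, where
$$v=\frac{(1+\delta)e^{-T}}{|A|\,x'}.$$
Again by (\ref{net}), the distance between its endpoints is at least
$$e^{-T-\delta}\Big(\frac{1-2\delta}{|A|}-\frac\delta4\Big)\ge e^{-T-\delta}\,\frac{1-3\delta}{|A|}\ge(1-5\delta)x'v=xv.$$
The number $v$ is deterministic and at least a constant times $1/x$, so $v\ge e^{-\eps x^q}$ for large $x$.

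For large $x$, condition (b) holds before $\sigma$ by Lemma \ref{steer}. It holds after $\sigma$ by Lemma \ref{extremal} and conformal invariance of the angle. The total probability is at least $p_0e^{-(\Lambda+\eps/2)(x')^q}$, which exceeds $e^{-(\Lambda+\eps)x^q}$ for large $x$.
\end{proof}

\section{Space-filling Curves}\label{filling}
We now prove Lemma \ref{key} in case (B), where $d=q=2$. Here the Gaussian free field (GFF) replaces the imitation argument.

Let $\chi=\sqrt\kappa/2-2/\sqrt\kappa$. The curve $\gamma$ is built from the flow lines of a whole-plane GFF $\gff$ modulo $2\pi\chi$ (\cite{MS4}). Let $\tau_\rho=\inf\{t\ge0:|\gamma(t)|=\rho\}$. We quote three properties of this coupling.
\begin{enumerate}
\item[(G1)] The construction commutes with translations and dilations, which preserve the law of $\gff$. A fixed point is a.s.\ visited exactly once, and $\gamma(t)\to\infty$ as $t\to\pm\infty$ (\cite{MS4,HS}).
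\item[(G2)] If $K$ is a compact subset of an open set $U$, then the subarcs of $\gamma$ contained in $K$, up to time shift, are a.s.\ determined by $\gff|_U$ (\cite[Section 2.1.3]{GMS}).
\item[(G3)] The set $\gamma([0,\tau_\rho])$ is a local set (\cite[Section 3.1]{GHM}). Let $\F_\rho$ be generated by $\gamma|_{[0,\tau_\rho]}$ and the field on this set, and let $D_\rho$ be the unbounded component of its complement. Given $\F_\rho$, the field in $D_\rho$ is a zero-boundary GFF plus a harmonic function $u_\rho$ with flow line boundary values. These come from four flow lines, those of angles $\pm\pi/2$ from $0$ and from $\gamma(\tau_\rho)$. Thus, if $\varphi:\{|z|>1\}\to D_\rho$ is conformal and fixes $\infty$, the oscillation of $u_\rho\circ\varphi-\chi\arg\varphi'$ is bounded by a constant depending only on $\kappa$.
\end{enumerate}
By (G3), the gradient estimate for bounded harmonic functions, and Koebe's distortion theorem,
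\begin{equation}\label{grad}
|\nabla u_\rho(z)|\le C/\dist(z,\pa D_\rho).
\end{equation}

\begin{Lemma}\label{CM}
Let $\delta\in(0,1]$, $A\ge1$ and $p\ge2$. Let $\Phi$ be a measurable $[0,1]$-valued function of a field modulo $2\pi\chi$ on $B(0,1+\delta)$. Let $\gff_D$ be a zero-boundary GFF in a domain $D\supset B(0,1+3\delta)$ with nonpolar complement. For $u$ harmonic in $D$, put $\Phi_D(u)=\EE[\Phi(\gff_D+u)]$.
\begin{enumerate}
\item[(i)] If $|\nabla u|,|\nabla u'|\le A$ on $B(0,1+2\delta)$, then $\Phi_D(u)\le e^{CpA^2/\delta}\,\Phi_D(u')^{1-1/p}$.
\item[(ii)] If $|\nabla u|\le A/\delta$ on $B(0,1+2\delta)$, then $\Phi_D(u)\le2e^{CpA^2\delta^{-5}}\,\EE[\Phi(\gff)]^{1-1/p}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) After subtracting a multiple of $2\pi\chi$, we have $|u-u'|\le CA$ on $B(0,1+2\delta)$. Multiplying by a cutoff gives a function $g$ that is compactly supported in $D$, equals $u-u'$ on $B(0,1+\delta)$, and has Dirichlet energy $\|g\|_\nabla^2\le CA^2/\delta$. The Cameron--Martin density of the shift by $g$ has $L^p$ norm $\exp((p-1)\|g\|_\nabla^2/2)$. Apply H\"older's inequality.

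(ii) Write $\gff=\gff_D+u'$, with $u'$ harmonic in $D$ and independent of $\gff_D$. The variance of $\nabla u'(z)$ increases when $D$ is replaced by $B(0,1+3\delta)$, so it is at most $C(1+3\delta-|z|)^{-2}$. By subharmonicity of $|\nabla u'|^2$, with probability at least $1/2$ we have $|\nabla u'|\le C\delta^{-2}$ on $B(0,1+2\delta)$. Some such $u'$ has $\Phi_D(u')\le2\EE[\Phi(\gff)]$. Apply (i) to it.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key} in case (B)]
Let $Y_r(z)$ be the least duration of a subarc of $\gamma$ in $\lin B(z,r)$ joining $\pa B(z,r)$ and $\lin B(z,1)$, in either direction. In this proof put
$$Z(r)=\EE[e^{-Y_r(0)}],\qquad m(r)=-r^{-1}\log Z(r).$$
We have $Y_r(0)\le\tau_r$. With Proposition \ref{HY} and scaling, this gives for large $r$
\begin{equation}\label{rough}
Z(r)\ge\EE[e^{-\tau_r}],\qquad e^{-Cr}\le\EE[e^{-\tau_r}]\le e^{-r/C}.
\end{equation}

\smallskip\noindent\emph{Step 1: from an arbitrary subarc to one started at $0$.}
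We claim that for large $R$, with $R'=R-2R^{3/4}$,
\begin{equation}\label{palm}
Z(R)\le CR^2\,\EE[e^{-\tau_{R'}}].
\end{equation}
Let $[s,t]$ attain $Y_R(0)$. Write $\gamma^v=\gamma(v+\cdot)-\gamma(v)$ and $\xi(\gamma)=\diam\gamma([-1,1])$. If $\diam\gamma([s-1,s])\le R^{3/4}$, then for all $v\in[s-1,s]$ we have $|\gamma(v)|\le2R$ and $\tau_{R'}(\gamma^v)\le Y_R(0)+1$. Otherwise, for all such $v$ we have $\xi(\gamma^v)>R^{3/4}$ and $|\gamma(v)|\le R+\xi(\gamma^v)$. In both cases $e^{-Y_R(0)}\le\int_\R g(\gamma(v),\gamma^v)\,dv$, where
$$g(z,\gamma)=e^{1-\tau_{R'}}{\bf1}_{\{|z|\le2R\}}+{\bf1}_{\{\xi>R^{3/4},\ |z|\le R+\xi\}}.$$
Change variables to $z=\gamma(v)$, which takes $dv$ to area, and use (G1). This gives
$$Z(R)\le\int_\C\EE[g(z,\gamma)]\,d^2z=4\pi eR^2\,\EE[e^{-\tau_{R'}}]+\pi\,\EE[(R+\xi)^2;\xi>R^{3/4}].$$
By Proposition \ref{HY} the last term is at most $e^{-R^{3/2}/C}$, which is less than $Z(R)/2$ by (\ref{rough}). This proves (\ref{palm}).

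\smallskip\noindent\emph{Step 2: the rate.}
Let $r$ be large, $\delta=1/p=r^{-1/7}$ and $w=(1+3\delta)r$. Suppose that $|z|=\rho+w$. By (G2), $Y_r(z)$ is determined by the field in $B(z,(1+\delta)r)$. Apply Lemma \ref{CM}(ii) after rescaling by $1/r$, and use (G3), (\ref{grad}) and (\ref{rough}). We obtain
$$\EE[e^{-Y_r(z)}\mid\F_\rho]\le e^{Cr^{6/7}}Z(r).$$
Cover the circle of radius $\rho+w\le R$ by at most $4R$ closed unit discs with centers $z_j$ on it. Then $\tau_{\rho+w}-\tau_\rho\ge\min_jY_r(z_j)$. Successive conditioning at $\rho=w,2w,\dots$ gives
$$\EE[e^{-\tau_R}]\le\big(4R\,e^{Cr^{6/7}}Z(r)\big)^{\lfloor R/w\rfloor-1}.$$
Use this with $R'$ in place of $R$, together with (\ref{palm}) and the boundedness of $m(r)$. We get $m(R)\ge m(r)-Cr^{-1/7}$ for $r^2\le R\le r^4$. By Lemma \ref{iterate}, $m(r)$ converges to some $m$. By (\ref{rough}) and (\ref{palm}), $m\in(0,\infty)$ and
$$\EE[e^{-\tau_R}]=e^{-mR+o(R)}.$$
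Put $\Lambda=\Lambda(m)$. Lemma \ref{Cheb} gives (\ref{U}). Lemma \ref{tilt}, with $L_R=\tau_R$ and $G_R$ the whole space, gives
\begin{equation}\label{lowB}
\PP[\tau_x\le1]\ge e^{-(\Lambda+o(1))x^2}.
\end{equation}

\smallskip\noindent\emph{Step 3: many discs.}
Fix $\Lambda'>\Lambda$ and a small $\eps>0$ with $\Lambda/\Lambda'<1-5\eps$. Let $h\to0$ along $e^{-\eps n}$, and put $\rho=(\Lambda')^{-1/2}\omega(h)$. Let $E(z)$ be the event that some subarc of $\gamma$ in $\lin B(z,\rho)$ has duration at most $h$ and endpoints at least $\rho$ apart. By (\ref{lowB}) and (G1), $\PP[E(z)]\ge h^{1-5\eps}$ for small $h$.

A fixed disc $U$ contains $\lceil h^{-1+3\eps}\rceil$ disjoint discs $B_k=B(z_k,\rho h^{-\eps})$ when $h$ is small. Given the field outside these discs, the fields inside them are independent and have the form $\gff_{B_k}+u_k$, with $u_k$ harmonic. Call $u_k$ regular if $\rho|\nabla u_k|\le1$ on $B(z_k,3\rho)$. The supremum of $\rho|\nabla u_k|$ on this disc is the supremum of a centered Gaussian process, and has mean $O(h^\eps)$. So $u_k$ is irregular with probability at most $\eta_h:=\exp(-h^{-2\eps}/C)$.

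Let $\Phi(u)$ be the conditional probability of $E(z_k)$ given $u_k=u$. By (G2) and Lemma \ref{CM}(i) with $\delta=A=1$, every regular $u$ satisfies
$$h^{1-5\eps}\le\PP[E(z_k)]\le e^{Cp}\,\Phi(u)^{1-1/p}+\eta_h.$$
Fixing $p$ large, we get $\Phi(u)\ge h^{1-4\eps}$ for small $h$. Therefore the probability that no $E(z_k)$ occurs is at most $h^{-1}\eta_h+\exp(-h^{-\eps})$, which is summable.

Thus a.s., for every disc $U$ with rational center and radius and all small $h$ in the sequence, $U$ contains a subarc of duration at most $h$ with endpoints at least $\rho$ apart. The set $\gamma(\R\setminus(0,1))$ is closed and its complement has area $1$. So some such $U$ is visited only during $(0,1)$, and $\Omega_{[0,1]}(h)\ge(\Lambda')^{-1/2}\omega(h)$ for all small $h$ in the sequence. Interpolating, and letting $\eps\downarrow0$ and $\Lambda'\downarrow\Lambda$, gives (\ref{L}).
\end{proof}

\begin{Remark}
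In both cases $c_*=d\,(d-1)^{-1/q}/m$. By (\ref{tail}) and scaling, $m$ is also the exponential decay rate of $\EE[e^{-\tau_R}]$, where $\tau_R$ is the time $\gamma$ takes to reach distance $R$. So the question of an explicit value for $c_*$, which we leave open, is the question of computing this rate.
\end{Remark}

\end{document}
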